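# Unitarity and Hidden Hermiticity in $\mathcal{PT}$-Symmetric Quantum Field Theories with Supersymmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a necessary and sufficient condition for the unitarity of renormalizable non-Hermitian theories in 3+1 dimensions with any number of chiral superfields and unrelated chiral and antichiral superpotentials $W$ and $\tilde W$. Away from exceptional points, an indecomposable model with non-trivial two-body scattering is unitary in a positive Fock inner product if and only if $\tilde W(z)=r\,\overline W(hz)$ for a positive number $r$ and a positive matrix $h$. An explicit local similarity transformation then maps it to a Hermitian Wess–Zumino model. This holds whether or not supersymmetry is spontaneously broken, and rests on a result for general Yukawa theories that uses only four- and five-point tree amplitudes. We find that the Dirac model of Alexandre, Ellis and Millington is similar to a Hermitian model for every Hermitian trilinear interaction. Their Majorana model has no boson–fermion mass splitting, contrary to earlier reports, and is similar to a Hermitian supersymmetric model throughout its unbroken phase. For generic masses, exactly four Hermitian trilinear interactions, up to normalization, preserve its unitarity.

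## I. Introduction

A non-Hermitian Hamiltonian can have a real spectrum and generate unitary evolution if the inner product is chosen appropriately [1, 2]. This observation has motivated many $\mathcal{PT}$-symmetric field theories. Some free examples, such as a fermion with a $\gamma^5$ mass term, are related to Hermitian theories by similarity transformations [3]. The status of interacting theories is less clear. A nonlocal metric can be built perturbatively for the $i\phi^3$ model [4], but difficulties with unitarity and causality have been found in particular cases [5, 6], and a recent formulation of scattering uses different metrics for in and out states [7].

Supersymmetric examples were studied in 1+1 dimensions in Ref. [8]. Alexandre, Ellis and Millington [9] constructed two models in 3+1 dimensions, each with two chiral superfields. They mapped their free Dirac model to a Hermitian theory and left the interacting case open. For their Majorana model they reported that there is in general no such map to a supersymmetric theory, and that the boson and fermion masses differ. This was proposed as a new mechanism of supersymmetry breaking [9, 10]. A pseudo-Hermitian Wess–Zumino model with reversed statistics has since been constructed [11]; we keep the usual statistics.

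Here we consider all renormalizable chiral models with a minimal Kähler potential. We first classify the free models that are similar to Hermitian ones. We then ask when the S-matrix of an interacting model is unitary, without assuming that the inner product respects supersymmetry or comes from a local transformation. For the standard inner product, the reality of couplings is known to follow from the Hermiticity of tree amplitudes (see, e.g., Ref. [12]). In our problem the inner product is unknown, and the cubic couplings must be recovered from physical processes. We do this by factorization at complex momenta, a method familiar from Ref. [13].

Section II introduces the models, their spectra and their similarity transformations. We define the unitarity condition in Section III A, solve it for general Yukawa theories in Section III B, and derive the superfield criterion in Section III C. Section IV treats the two models of Ref. [9] and spontaneous supersymmetry breaking, and Section V gives our conclusions. Some kinematical facts are proved in the Appendix.

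## II. Non-Hermitian Supersymmetric Models with $N$ Chiral Superfields

### A. Model Construction

We take $N$ chiral superfields $\Phi^i$ and $N$ antichiral superfields $\tilde\Phi_i$, with

$$
\mathcal L=\int d^2\theta\,d^2\theta^\dagger\,\tilde\Phi_i\Phi^i+\int d^2\theta\,W(\Phi)+\int d^2\theta^\dagger\,\tilde W(\tilde\Phi). \tag{1}
$$

Here $W$ and $\tilde W$ are complex polynomials of degree at most three, without constant terms. A bar on a polynomial conjugates its coefficients, so the Hermitian case is $\tilde W=\overline W$. The $\mathcal{PT}$-symmetric models are special cases of Eq. (1).

The tilded fields are the adjoints of the untilded ones at the time of quantization, but non-Hermitian evolution does not preserve this relation. Following Ref. [14], we treat them as independent and impose the Euler–Lagrange equations for both sets, since these are the Heisenberg equations. Eliminating the auxiliary fields gives

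$$
\mathcal L=\partial_\nu\tilde\phi_i\,\partial^\nu\phi^i+i\tilde\chi_i\bar\sigma\!\cdot\!\partial\chi^i-V-\tfrac12W_{ij}\chi^i\chi^j-\tfrac12\tilde W^{ij}\tilde\chi_i\tilde\chi_j,\qquad V=W_i\tilde W^i, \tag{2}
$$

where indices on $W$ and $\tilde W$ denote derivatives.

We expand about a stationary point of $V$, shifted to the origin, and write

$$
W=f^T\phi+\tfrac12\phi^TM\phi+\tfrac16Y_{ijk}\phi^i\phi^j\phi^k, \tag{3}
$$

with $\tilde f,\tilde M,\tilde Y$ defined likewise. Stationarity means $M\tilde f=\tilde Mf=0$, and the vacuum is supersymmetric if $f=\tilde f=0$. We write $Y(\phi,\phi)$ for the vector $Y_{ijk}\phi^j\phi^k$.

A model is *decomposable* if, in some basis, $W$ and $\tilde W$ both split into functions of the same two complementary sets of superfields. Otherwise it is *indecomposable*.

### B. Supercurrents and Spectrum

The equations of motion include

$$
i\bar\sigma\!\cdot\!\partial\chi^i=\tilde W^{ij}\tilde\chi_j,\qquad i\sigma\!\cdot\!\partial\tilde\chi_i=W_{ij}\chi^j,\qquad \Box\tilde\phi_j=-W_{ij}\tilde W^i-\tfrac12Y_{jkl}\chi^k\chi^l. \tag{4}
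$$

It follows that the supercurrent

$$
J^\nu=\sigma^\rho\bar\sigma^\nu\chi^i\,\partial_\rho\tilde\phi_i+i\sigma^\nu\tilde\chi_i\,\tilde W^i \tag{5}
$$

has divergence $-\frac12Y_{jkl}\chi^j(\chi^k\chi^l)$, which vanishes by the Fierz identity. Its tilded partner is conserved in the same way. The non-conservation found in Ref. [9] arises when one set of Euler–Lagrange equations is replaced by the Hermitian conjugates of the other.

In a supersymmetric vacuum the linearized equations give

$$
(\Box+\tilde MM)\phi=0,\qquad(\Box+\tilde MM)\chi=0. \tag{6}
$$

*Bosons and fermions therefore have the same squared mass matrix, for any $M$ and $\tilde M$.*

If $\tilde MM$ has positive eigenvalues, the degeneracy persists to all orders in perturbation theory. The proof that every loop supergraph reduces to one integral over the full superspace [15] uses only the algebra of covariant derivatives, so it holds for unrelated $W$ and $\tilde W$. No tadpole is then generated, and the quadratic effective action has the form (1) with momentum-dependent matrices $Z$, $\mathcal M$ and $\tilde{\mathcal M}$ in its three terms. Eliminating all fields other than $\phi$, or all fields other than $\chi$, leaves the same kernel $p^2Z-\tilde{\mathcal M}(Z^T)^{-1}\mathcal M$.

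### C. Mapping to a Hermitian Theory via a Similarity Transformation

For a complex matrix $X$ and a complex number $\tau$, consider

$$
S=\exp\int d^3\mathbf x\,\Big[i\pi^TX\phi-i\tilde\phi^TX\tilde\pi-\tilde\chi^T(X+\tau)\chi\Big], \tag{7}
$$

where $\pi$ and $\tilde\pi$ are conjugate to $\phi$ and $\tilde\phi$. With $a=e^X$, conjugation by $S$ gives $\phi\to a\phi$ and $\chi\to e^\tau a\chi$, and the tilded fields transform with the inverse transposes. The Lagrangian (2) keeps its form, with

$$
W(z)\to e^{2\tau}W(az),\qquad\tilde W(z)\to e^{-2\tau}\tilde W\big((a^T)^{-1}z\big). \tag{8}
$$

These are the complexified flavour and $R$ transformations known from holomorphy arguments [16]. A higher-derivative regulator in the Kähler term is invariant under them, so the equivalence holds diagram by diagram.

The transformed model is Hermitian precisely when

$$
\boxed{\ \tilde W(z)=r\,\overline W(hz)\ } \tag{9}
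$$

with $h=\bar aa^T$ and $r=e^{4\,\mathrm{Re}\,\tau}$. Every positive-definite Hermitian matrix $h$ and every $r>0$ arise in this way.

*A free model with $f=\tilde f=0$ satisfies Eq. (9) if and only if*

$$
\tilde MM\ \text{is diagonalizable with non-negative eigenvalues},\qquad \operatorname{rank}M=\operatorname{rank}\tilde M=\operatorname{rank}\tilde MM. \tag{10}
$$

These conditions are necessary because they hold for $\tilde M=M^\dagger$ and are invariant under Eq. (8).

Conversely, let $K=\tilde MM$ obey them. Since $MK$ is symmetric, distinct eigenspaces of $K$ are orthogonal in the bilinear form $M$. The rank condition gives $\ker K=\ker M$, so this form is non-degenerate on each eigenspace with eigenvalue $m^2>0$. We choose a basis there in which it equals $m$ times the identity. Then $M=\operatorname{diag}(m_i)$ and $K=M^2$, which fixes the columns of $\tilde M$ with $m_i>0$. The remaining columns vanish because $\ker\tilde M=\ker K^T$. Hence $\tilde M=M$, as required.

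Equation (10) is equivalent to the statement that

$$
\begin{pmatrix}0&\tilde M\\ M&0\end{pmatrix}
$$

is diagonalizable with real eigenvalues, as one sees by comparing this matrix with its square. This matrix evolves the fermion modes at rest, so some of these modes grow with time whenever Eq. (10) fails.

## III. Extension to Include Interactions

### A. The Unitarity Condition

We assume from now on that the quadratic part is in its unbroken phase and away from exceptional points. By this we mean that Eq. (10) holds and that the scalar squared mass matrix is diagonalizable with non-negative eigenvalues. Massless particles and non-zero $f,\tilde f$ are allowed.

A diagonalizable complex symmetric matrix can be diagonalized by a complex orthogonal transformation. Using this for the scalars and Section II C for the fermions, we bring Eq. (2) to the form

$$
\begin{aligned}
\mathcal L={}&\tfrac12(\partial s_a)^2-\tfrac12\mu_a^2s_a^2+i\tilde\chi_i\bar\sigma\!\cdot\!\partial\chi_i-\tfrac12m_i(\chi_i\chi_i+\tilde\chi_i\tilde\chi_i)\\
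&-\tfrac16\kappa_{abc}s_as_bs_c-\tfrac1{24}\lambda_{abcd}s_as_bs_cs_d-\tfrac12s_a\big(y_{aij}\chi_i\chi_j+\tilde y_{aij}\tilde\chi_i\tilde\chi_j\big).
\end{aligned} \tag{11}
$$

Until Section III C, the couplings $C=(\kappa,\lambda,y,\tilde y)$ are arbitrary complex tensors and supersymmetry is not assumed. We take as a reference the usual Fock inner product, with $s_a^\dagger=s_a$ and $\tilde\chi=\chi^\dagger$. The adjoint theory has couplings $C^\dagger=(\bar\kappa,\bar\lambda,\bar{\tilde y},\bar y)$.

The flavour space is a sum of blocks: one for the scalars of each mass, one for the fermions of each non-zero mass, and one for each helicity of the massless fermions. All flavour maps and subspaces below respect these blocks. The space carries two structures:

- a symmetric bilinear form $v\cdot w$, which is standard within each block except that it pairs the two massless fermion blocks with each other;
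- a complex conjugation $\mathcal J$, which exchanges those two blocks.

The reference inner product is $(\mathcal Jv)\cdot w$. A map $g$ that preserves the bilinear form acts locally on the fields and preserves the free Lagrangian. We denote the transformed couplings by $C\circ g$.

By Schur's lemma, any positive Poincaré-invariant inner product on one-particle states is given by a positive flavour matrix $\eta$. We extend it to several particles as the Fock metric $\Gamma=\bigoplus_n\eta^{\otimes n}$, which expresses the independence of widely separated particles. The S-matrix $1+iT$ is unitary in this metric if $\Gamma T-T^\dagger\Gamma=iT^\dagger\Gamma T$.

At leading order in the loop expansion, the right-hand side contributes to connected $2\to2$ and $2\leftrightarrow3$ processes only when an intermediate particle is on shell. Unitarity therefore requires

$$
T^\dagger=\Gamma\,T\,\Gamma^{-1}\quad\text{for connected four- and five-point tree amplitudes at generic momenta.} \tag{12}
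$$

We call a theory *unitary at leading order* if Eq. (12) holds for some $\eta$.

This condition must hold whenever a transformation to a Hermitian theory changes the S-matrix only by mixing degenerate one-particle states. By the equivalence theorem [17], that includes all local perturbative field redefinitions, linear or not. It does not constrain constructions that alter the S-matrix further, or that use different metrics for in and out states [4, 7].

### B. Component Representation

*If the Yukawa theory (11) is unitary at leading order, then a linear local transformation turns it into the decoupled sum of a Hermitian theory and a theory whose four-point tree amplitudes all vanish.*

We write $\mathcal A_n[C]$ for the connected tree amplitude with all legs regarded as incoming. An outgoing flavour $v$ is then represented by $\mathcal Jv$. At generic momenta $T[C]^\dagger=T[C^\dagger]$. The proof has four steps.

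**1. The metric may be chosen local.** Let $\eta^T=\mathcal J\eta\mathcal J$, which is the transpose of $\eta$ in the bilinear form and is also positive. For the process $12\to3\dots n$, Eq. (12) reads

$$
\mathcal A_n[C^\dagger]=\mathcal A_n[C]\circ E,\qquad E=\eta^{-1}\otimes\eta^{-1}\otimes\eta^T\otimes\cdots\otimes\eta^T. \tag{13}
$$

The reverse process gives the same equation with $E$ replaced by $E'$, in which $\eta^{-1}$ and $\eta^T$ are interchanged. Both identities extend to complex momenta (Appendix, part 1), so $\mathcal A_n[C]$ is invariant under $E'E^{-1}$.

The matrix $E'E^{-1}$ is diagonalizable with positive eigenvalues. Its positive square root is a polynomial in it that equals 1 at eigenvalue 1, and so also leaves $\mathcal A_n[C]$ invariant. We may therefore replace $E$ in Eq. (13) by the geometric mean $E\#E'=(E'E^{-1})^{1/2}E$.

The geometric mean of positive matrices is positive and symmetric in its arguments, and it commutes with inversion, transposition and tensor products [18]. Thus

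$$
E\#E'=k^{\otimes n},\qquad k=\eta^{-1}\#\,\eta^T,\qquad k^T=k^{-1}.
$$

So $k^{1/2}$ preserves the bilinear form, and $\mathcal Jk^{1/2}\mathcal J=k^{-1/2}$. The latter gives $(C\circ k^{1/2})^\dagger=C^\dagger\circ k^{-1/2}$. After replacing $C$ by $C\circ k^{1/2}$, we have

$$
\mathcal A_4[C]=\mathcal A_4[C^\dagger],\qquad\mathcal A_5[C]=\mathcal A_5[C^\dagger]. \tag{14}
$$

**2. The cubic couplings of particles that scatter are Hermitian.** Let $U^\perp$ be the subspace of flavours $w$ such that $\mathcal A_4$ vanishes whenever one leg has flavour $w$. Let $U$ be its orthogonal space in the bilinear form. Equation (14) makes both subspaces invariant under $\mathcal J$. They are therefore also orthogonal in the positive reference inner product, and the flavour space is $U\oplus U^\perp$.

Take the residue of the second identity in Eq. (14) at $P^2=\mu^2$, where $P=p_1+p_2$ and $\mu$ is any of the masses (Appendix, part 2). Using the first identity, we obtain

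$$
\sum_c\mathcal A_3[C-C^\dagger](1,2,c)\;\mathcal A_4[C](c^*,3,4,5)=0, \tag{15}
$$

where $c$ and $c^*$ run over dual bases of the exchanged states.

As legs $3,4,5$ vary at fixed $P$, the second factor spans a space of exchanged states that is invariant under the little group of $P$. In each block this space is therefore the full spin space times a flavour subspace. By Lorentz covariance the flavour subspace is independent of $P$, so it is the corresponding block of $U$.

Hence the on-shell vertices of $C-C^\dagger$ vanish whenever one leg lies in $U$. On-shell vertices determine the cubic couplings (Appendix, part 3). Every cubic coupling with a leg in $U$ therefore equals its adjoint.

**3. No cubic coupling joins $U$ to $U^\perp$.** Give legs 1 and 2 flavours in $U^\perp$ and $U$, respectively. Take their momenta to be complex, with a real sum $P$ on a mass shell, and let them scatter into the complex-conjugate configuration. This amplitude vanishes, because one leg lies in $U^\perp$.

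The two vertices at its pole both have a leg in $U$, so by step 2 they are complex conjugates of each other. The residue (Appendix, part 2) is therefore proportional to

$$
\sum_c\big|\mathcal A_3[C](1,2,c)\big|^2.
$$

Each term must vanish. By continuity and Lorentz covariance, all on-shell vertices with one leg in each subspace vanish, and so do the corresponding couplings.

**4. The quartic couplings split in the same way.** By step 3, no exchange diagram joins $U$ to $U^\perp$. The mixed four-point amplitudes are then the mixed components of $\lambda$, which must vanish. With all legs in $U$, the exchange diagrams for $C$ and $C^\dagger$ agree by step 2, so Eq. (14) makes $\lambda$ real on $U$.

The theory is thus Hermitian on $U$, has $\mathcal A_4=0$ on $U^\perp$, and has no coupling between the two. This completes the proof.

### C. Superfield Representation

A decoupled sum is unitary at leading order if and only if each summand is, as one sees by restricting or adding the inner products. It is therefore enough to treat indecomposable models. Our main result is the following.

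*For an indecomposable model (1) that obeys the assumption of Section III A and has $\mathcal A_4\neq0$, the following are equivalent:*

*(i) the model is unitary at leading order;*

*(ii) Eq. (9) holds for some $r>0$ and some positive-definite Hermitian matrix $h$;*

*(iii) a transformation (7) maps the model to a Hermitian Wess–Zumino model.*

In case (iii) the equivalence holds to all orders. The hypothesis $\mathcal A_4\ne0$ is met whenever $V$ has a quartic term, since scalar exchange diagrams vanish at high energy and fixed angle. Section II C shows that (ii) and (iii) are equivalent, and (iii) clearly implies (i). We now derive (ii) from (i).

**1. The component theory is Hermitian.** Apply the result of Section III B. The matrices $M$ and $\tilde M$ do not join fermions in $U$ to fermions in $U^\perp$. Also, $Y_{ijk}$ and $\tilde Y^{ijk}$ vanish when two indices label fermions on different sides. These tensors are totally symmetric, so they split completely. Since the model is indecomposable, all the fermions lie on one side.

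Scalars on the other side have no Yukawa couplings, so $Y_{ijk}\phi^k=\tilde Y^{ijk}\tilde\phi_k=0$ there. The cubic and quartic terms of $V$ then vanish on that side, which is therefore free. Since $\mathcal A_4\neq0$, the free side is $U^\perp$, and the whole component theory is Hermitian.

We absorb the transformation of the fermions into a change of superfield basis. The scalars may have been transformed differently. What we know is that there is a real subspace of pairs $(\phi,\tilde\phi)$, of real dimension $2N$, on which

$$
\tilde\phi^T\phi\ \text{is positive definite},\qquad\tilde W^{ij}(\tilde\phi)=\overline{W_{ij}(\phi)},\qquad V-V(0)\ \text{is real}. \tag{16}
$$

**2. Constraints on the couplings.** By the first condition, $\phi$ is a coordinate on this subspace, and

$$
\tilde\phi=H\bar\phi+B\phi
$$

with $H$ positive Hermitian and $B$ antisymmetric. A unitary change of superfields makes $H=\operatorname{diag}(H_i)$.

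The second condition gives, with no sum over $k$ in the middle equation,

$$
\tilde M=\bar M,\qquad\tilde Y^{ijk}H_k=\bar Y_{ijk},\qquad\tilde Y^{ijk}B_{kl}=0. \tag{17}
$$

By symmetry, $Y_{ijk}=0$ unless $H_i=H_j=H_k$. Let $\mathcal Y$ be the span of the vectors $Y(\phi,\phi)$. It is non-zero because the model interacts, and it is a sum of subspaces $\mathcal Y_c$ on which $H=c$. The last equation in Eq. (17) gives $B\bar v=0$ for all $v\in\mathcal Y$.

On the real subspace we now have

$$
V=\Big[f+M\phi+\tfrac12Y(\phi,\phi)\Big]^T\Big[\tilde f+\bar MH\bar\phi+\bar MB\phi+\tfrac12H\,\overline{Y(\phi,\phi)}\Big].
$$

Reality equates the terms of degree $(p,q)$ in $(\phi,\bar\phi)$ with the conjugates of those of degree $(q,p)$. Degrees $(1,1)$, $(2,1)$ and $(2,0)$ give, respectively,

$$
[H,M\bar M]=0,\qquad[H,\bar M]\,Y(\phi,\phi)=0,\qquad(\tilde f-H\bar f)^TY(\phi,\phi)=-2\phi^TM\bar MB\phi. \tag{18}
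$$

**3. The matrix $H$ is a multiple of the identity.** The argument resembles the decomposition of a cubic form by its centre [19], with the mass matrix included. Define the antilinear map $\nu(v)=M\bar v$. Choose $c$ with $\mathcal Y_c\ne0$, and let $\mathcal Z$ be the span of all $\nu^n\mathcal Y_c$ with $n\ge0$.

The second relation in Eq. (18) shows that $H=c$ on $\nu\mathcal Y_c$. The first shows that $H$ commutes with $\nu^2=M\bar M$. Hence $H=c$ on all of $\mathcal Z$.

Because $M$ is symmetric, $\bar v^T\nu(w)=\bar w^T\nu(v)$. The Hermitian orthogonal complement of $\mathcal Z$ is therefore also invariant under $\nu$, and it contains the other $\mathcal Y_{c'}$. So $M$ and $Y$ split along $\mathcal Z$ and its complement, and by Eq. (17) so do $\tilde M$ and $\tilde Y$. Indecomposability forces $\mathcal Z=\mathbb C^N$ and $H=c\,\mathbb 1$.

**4. The linear terms.** Let $\delta=\tilde f-c\bar f$. The quadratic form $\delta^TY(\phi,\phi)$ depends only on the orthogonal projection of $\phi$ onto $\bar{\mathcal Y}$. On that subspace $B\phi=0$, so the form vanishes by the third relation in Eq. (18). Thus $\delta^Tv=0$ for all $v\in\mathcal Y$.

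Stationarity gives $M\delta=0$, so $\delta^T$ also annihilates the image of $\nu$. It therefore annihilates $\mathcal Z=\mathbb C^N$, and $\delta=0$.

We have found $\tilde f=c\bar f$, $\tilde M=\bar M$ and $\tilde Y=\bar Y/c$, which together say that $\tilde W(z)=c^2\,\overline W(z/c)$. The existence of $r$ and $h$ in Eq. (9) does not depend on the superfield basis, so this proves (ii).

A useful necessary condition follows from Eq. (9):

$$
Y_{ijk}\tilde Y^{ijk}>0. \tag{19}
$$

It shows that the five-point amplitudes cannot be omitted from Eq. (12). For $W=\tilde W=\frac12m\Phi^2+\frac i6y\Phi^3$, with $m$ and $y$ real and non-zero, every four-point tree amplitude is minus that of a Hermitian model, and so is Hermitian. Nevertheless Eq. (19) fails.

## IV. Models with Dirac and Majorana Fermions

### A. Dirac Model

The interacting Dirac model of Ref. [9] has

$$
W=m(1-\xi)\Phi_1\Phi_2+W_I,\qquad\tilde W=m(1+\xi)\tilde\Phi_1\tilde\Phi_2+\overline W_I, \tag{20}
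$$

with $m$ real and $|\xi|<1$. We take $W_I$ to be any homogeneous cubic polynomial. It was expected there that a transformation to a Hermitian theory would have to depend on $W_I$.

*In fact a single transformation works for every $W_I$.* Let $\alpha=\operatorname{arctanh}\xi$, and choose $X=-\alpha\mathbb 1$ and $\tau=3\alpha/2$ in Eq. (7), so that

$$
\phi\to e^{-\alpha}\phi,\qquad\chi\to e^{\alpha/2}\chi.
$$

By Eq. (8), the cubic terms are unchanged and both mass terms become $m\sqrt{1-\xi^2}$. The transformation is the complexified $R$ symmetry of the cubic terms. The one tried in Ref. [9] acts only on the fermions, and so does not preserve the Yukawa couplings.

### B. Majorana Model

The free Majorana model of Ref. [9] has real parameters $m_{11},m_{22},m_{12}$ and

$$
M=u+v\sigma_3-m_{12}\sigma_1,\qquad\tilde M=u+v\sigma_3+m_{12}\sigma_1,
$$

where $u=\frac12(m_{11}+m_{22})$, $v=\frac12(m_{11}-m_{22})$, and we take $m_{12}\neq0$. Since $\tilde MM=(\sigma_3M)^2$ and $\sigma_3M=v+u\sigma_3-im_{12}\sigma_2$, Eq. (6) gives the squared masses

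$$
M_\pm^2=\Big(v\pm\sqrt{u^2-m_{12}^2}\Big)^2 \tag{21}
$$

for both bosons and fermions.

This agrees with the scalar masses of Refs. [9, 10], but not with their fermion masses. The latter are what one obtains by replacing the blocks $\gamma^0$ and $\gamma^0\gamma^5$ in the fermion mass matrix by the commuting numbers $1$ and $i$, whereas these blocks anticommute. As a check, for $m_{11}=m_{22}=u$ the combinations $\chi_1\pm\chi_2$ decouple. Each has squared mass $(u-m_{12})(u+m_{12})$, as the scalars do.

*The free model is similar to a Hermitian supersymmetric model precisely when $|m_{11}+m_{22}|>2|m_{12}|$.* In that range we take

$$
a=e^{\beta\sigma_1/2},\qquad\tau=0,\qquad\tanh\beta=m_{12}/u,
$$

which maps both $M$ and $\tilde M$ to $M'=u/\cosh\beta+v\sigma_3$. For $|u|<|m_{12}|$ the values (21) are complex or negative. For $|u|=|m_{12}|$, the matrix $\tilde MM$ is defective if $v\neq0$, and violates the rank condition if $v=0$.

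Now add a non-zero homogeneous cubic $W_I$ to $W$ and $\overline W_I$ to $\tilde W$. Suppose that $|u|>|m_{12}|$ and that the two masses are distinct and non-zero.

*The model is then unitary at leading order if and only if*

$$
W_I\propto(\Phi_1+\Phi_2)^n(\Phi_1-\Phi_2)^{3-n},\qquad n=0,1,2,3. \tag{22}
$$

After the transformation $a$, the cubic terms are $Q=W_I\circ a$ and $\overline Q\circ a^{-2}$, and $V$ has a quartic term. A decomposition would have to separate the two mass eigenstates, so both cubics would lack mixed terms. With $Q=y_1\Phi_1^3+y_2\Phi_2^3$, this requires $y_1\cosh\beta=y_2\sinh\beta$ and $y_1\sinh\beta=y_2\cosh\beta$, and hence $Q=0$. The model is therefore indecomposable, and Section III C applies.

Set $k=\sqrt r\,h$. The quadratic part of Eq. (9) is $k^TM'k=M'$, whose complex conjugate is $kM'k^T=M'$. Together these imply that $k$ commutes with $M'^2$. So $k$ is diagonal and $k^2=1$, which gives $k=1$.

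The cubic part of Eq. (9) becomes $Q\circ a^{-2}=r^{-1/2}Q$. Thus $W_I$ must be an eigenvector of the substitution $\Phi\to e^{\beta\sigma_1}\Phi$. The four monomials in Eq. (22) are eigenvectors with the distinct positive eigenvalues $e^{(2n-3)\beta}$, so they are the only solutions.

### C. Spontaneous Supersymmetry Breaking

Non-Hermiticity can split a supermultiplet in a new way if supersymmetry is broken spontaneously. Consider

$$
W=\tilde W=f\Phi_1+\tfrac12m\Phi_2^2+\tfrac i2y\,\Phi_1^2\Phi_2,\qquad0<2|yf|<m^2, \tag{23}
$$

with real parameters. It is invariant under the antilinear symmetry that conjugates the coefficients and reverses $\Phi_2$. The origin is stationary, and the quadratic potential is

$$
m^2\tilde\phi_2\phi_2+iyf\big(\phi_1\phi_2+\tilde\phi_1\tilde\phi_2\big).
$$

The fermions have squared masses $0$ and $m^2$. The four scalars have the strictly positive squared masses $\frac12\big(m^2\pm\sqrt{m^4-4y^2f^2}\big)$, each occurring twice.

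Such a spectrum is impossible in a Hermitian Wess–Zumino model with a minimal Kähler potential. There, the scalar partner of the Goldstino is massless at tree level in any vacuum without tachyons [20].

However, the model (23) is not unitary. It is indecomposable, because $\Phi_1^2\Phi_2$ is not a sum of two cubes. Its potential has a quartic term, and $Y_{ijk}\tilde Y^{ijk}=-3y^2$ violates Eq. (19).

Section III C shows that this outcome is general. Within its hypotheses, any pattern of supersymmetry breaking found in a unitary model is also that of a Hermitian model.

## V. Conclusions

We have shown that the unitarity of an indecomposable chiral model with non-trivial scattering is decided by the single equation $\tilde W(z)=r\,\overline W(hz)$. If it has a positive solution, the model is similar to a Hermitian one to all orders. If not, no positive Fock inner product makes even its four- and five-point tree amplitudes consistent with unitarity. The underlying result for Yukawa theories does not require supersymmetry.

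This settles the interacting Dirac model left open in Ref. [9], and determines the unitary Hermitian trilinear extensions of the Majorana model for generic masses. It also corrects the spectrum of the latter: supersymmetry is unbroken there, and its supercurrents are conserved.

Our necessity argument is perturbative and assumes the same Fock metric for incoming and outgoing states. It does not exclude metrics that correlate distant particles, and it does not cover interacting models at exceptional points or sectors with no two-body scattering at tree level. It would be interesting to extend it to vector superfields, and to learn whether non-unitary vacua such as that of Eq. (23) have a role in open or statistical systems.

## Appendix: Complex Kinematics

**1. Continuation.** Consider $n=4$ or $5$ non-zero complex on-shell momenta with zero sum. Single out one pair, $(1,3)$ for $n=4$ and $(4,5)$ for $n=5$, and require its total momentum $q$ to obey $q^2\neq0$. The other momenta can be chosen freely on their mass shells. The pair then lies on a quadric $p_\perp^2=\text{const}$ in the three-dimensional space orthogonal to $q$. This quadric is irreducible, and so is the whole configuration space.

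The physical region of each channel contains a real submanifold of maximal dimension in this space. Tree amplitudes are rational in the momenta and linear in the spinor wave functions. An identity that holds in one physical region therefore holds wherever the amplitudes are finite.

**2. Isolation of poles.** For $n=5$, fix non-zero $p_1$ and $p_2$ with $P=p_1+p_2\neq0$ and $P^2=\mu^2$. Each of $p_3,p_4,p_5$ ranges over a dense subset of its mass shell. Every other two-particle invariant is determined by the product of one of these momenta with $p_1$, $p_2$ or $P$, and so is non-constant. At generic points only the $(12)$ channel is singular, and its residue is the product used in Eq. (15).

For $n=4$, take $P$ real and non-zero, with positive energy and $P^2=\mu^2$. Let the outgoing momenta be $\bar p_1$ and $\bar p_2$. The mass-shell conditions make $p_1\cdot P$ real, so

$$
t=(p_1-\bar p_1)^2=4\,|\mathrm{Im}\,p_\perp|^2,
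$$

where $p_\perp$ is the part of $p_1$ transverse to $P$. The allowed values of $p_\perp$ are as follows:

- for $\mu>0$, it lies on a complex quadric in three dimensions;
- for $\mu=0$ and $p_1\cdot P\ne0$, it is an arbitrary vector in two complex dimensions;
- for $\mu=0$ and $p_1\cdot P=0$, it lies on a complex conic.

In each case $t$ is unbounded on every irreducible component. Generic points therefore avoid the poles in both crossed channels.

**3. On-shell vertices.** For any three masses there are complex on-shell momenta with zero sum, any two of which are linearly independent. The scalar vertex is $\kappa$ itself. The Yukawa vertex is proportional to

$$
y\,(x_1x_2)+\tilde y\,(\tilde x_1\tilde x_2),
$$

where $x_j$ and $\tilde x_j$ are the two chiral parts of the fermion wave functions.

If both fermions are massive, the $x_j$ are arbitrary and $\tilde x_j\propto\bar\sigma\!\cdot\!p_j\,x_j$. The two bilinears are proportional only if $(\sigma\!\cdot\!p_1)(\bar\sigma\!\cdot\!p_2)$ is a multiple of the identity. This would require $p_2\propto p_1$, so they are independent.

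If exactly one fermion is massless, its helicity selects one of the two terms, which is non-zero for a suitable spin of the other fermion. If both are massless, equal helicities select a single spinor product. For independent null momenta at least one of the two spinor products is non-zero, and complex conjugation of the momenta interchanges them.

In every case, a cubic coupling vanishes if all its on-shell vertices do.
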